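\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[body={14.5cm,21.5cm},left=3cm,top=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\tO}{\widehat{\cO}}
\newcommand{\vir}{\textup{vir}}
\newcommand{\bT}{\mathsf{T}}
\newcommand{\bA}{\mathsf{A}}
\newcommand{\bZ}{\mathsf{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\sz}{\mathsf{z}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sSd}{\mathbb{S}^{\bullet}}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\Hilb}{Hilb}
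\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\rk}{rk}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}

\title{The K-theoretic 2-leg vertex from the Pieri rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formula of Kononov, Okounkov, and Osinenko for
the relative 2-leg vertex in K-theoretic Donaldson-Thomas theory. When one
equivariant variable goes to zero or infinity, the localization weights
become products of Macdonald's Pieri coefficients. A comparison of the two
limits determines the contribution of the relative divisors. The formula for
the gluing operator follows as a corollary.
\end{abstract}

\section{Introduction}

\subsection{}

The equivariant vertex is the local building block of K-theoretic curve
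counts in toric threefolds, see \cite{NO,OkLect}. It depends on three
partitions, one for each coordinate axis. For the case in which one of them is
empty, Kononov, Okounkov, and Osinenko \cite{KOO} found relative boundary
conditions that turn the vertex into the plethystic exponential of three
terms. Their formula is Theorem~\ref{t_main} below. It has since been used,
for instance, to compute the stable pair series of strip geometries
\cite{HS}.

\subsection{}

The proof in \cite{KOO}, which is the only one we know of, pairs the vertex
with stable envelopes and evaluates the pairing in the refined vertex limit.
To get back to symmetric functions, it identifies stable envelopes with
transformed Schur functions by quantization in positive characteristic. It
also needs a separate treatment of the 1-leg case, a factorization argument to
control supports, and the formula for the gluing operator from \cite{OS}.

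The proof given here needs none of these. It rests on virtual localization
and on the Cauchy and Pieri identities in Macdonald's book \cite{Mac}.

\subsection{}

The threefold in question is a family of rational curves over $\C^2$. We vary
only the equivariant variable $x$ that scales the fibers, and keep the two
weights of the base. There are three steps.
\begin{enumerate}
\item Torus-fixed stable pairs correspond to chains of partitions. As $x\to0$
or $x\to\infty$, the weight of a chain becomes a product of Pieri
coefficients, so the sum over chains is a plethystic exponential.
\item The relative count does not depend on $x$. In either limit, the bubbles
at one relative divisor drop out, and those at the other act on one leg by an
unknown operator.
\item The equality of the two limits determines both unknown operators, by
induction on the degree.
\end{enumerate}

\subsection{}

Several of the ingredients are known. Computing by rigidity comes from
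\cite{NO}, and step 2 follows the treatment of the tube in
\cite[Section 7.1]{OkLect}. The fixed points are described in \cite{PT2}.
Slicing box configurations into interlacing partitions goes back to \cite{OR},
and is also how the refined limit is computed in \cite{KOO}. Macdonald weights
on such chains appear in \cite{Vul,FW}, and the Pieri rule is interpreted on
Hilbert schemes in \cite{Negut}. The closest precedent for step 1 is
\cite[Theorem 3.15]{KN}, where Kimura and Noshita identify a limit of the
nonrelative stable pairs vertex with a specialization of the Macdonald vertex
of \cite{FW}. We prove the statement that we need directly.

What we add is that this limit, combined with step 3, gives the whole relative
vertex. The formula for the gluing operator then becomes a consequence, which
we record in Section~\ref{s_glue}.

\section{The setup and the formula}

\subsection{The basic geometry}

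\subsubsection{}

Let $S$ be the blow-up of $\bP^1\times\C$ at $(0,0)$ and let $X=S\times\C$.
We view $S=S\times0$ as a divisor in $X$ and write $p:X\to S$ for the
projection. The threefold $X$ is glued from the charts
$$
\Spec R[\sx^{-1}]\,,\qquad U=\Spec\C[\sx,\sy,\sz]\,,\qquad \Spec R[\sz^{-1}]\,,
$$
where $R=\C[\sy,\su]$ and $\su=\sx\sz$. The projective map
$X\to\Spec R=\C^2$ has two disjoint sections
$$
D_1=\{\sx=\infty\}\,,\qquad D_2=\{\sz=\infty\}\,,\qquad D=D_1\sqcup D_2\,.
$$
Its fiber over the origin is $C=C_1\cup C_2\subset S$, where $C_1$ and $C_2$
are the closures of the $\sx$- and $\sz$-axes. They meet at the origin
$o\in U$.

The torus acts with tangent weights $x,y,z$ at $o$, so the function $\sx$ has
weight $x^{-1}$. The normal weights of $D_1$ and $D_2$ are $x^{-1}$ and
$z^{-1}$. We set
$$
t_1=y\,,\qquad t_2=xz\,,\qquad \kappa=\sqrt{t_1t_2}\,,\qquad
\K=\Q(\sqrt{t_1},\sqrt{t_2})\,,
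$$
and denote by $\bT$ the cover of the torus with coordinates
$x,\sqrt{t_1},\sqrt{t_2}$. All limits and expansions in $x$ are taken with
$t_1,t_2$ fixed, so that $z=t_2/x$. The subtorus $\bA\subset\bT$ with
coordinate $x$ acts trivially on $D$.

For a weight $w$ we put $\{w\}=w^{1/2}-w^{-1/2}$. For a virtual character
$\sum m_w w$ we put $\{\sum m_w w\}=\prod\{w\}^{m_w}$.

\subsubsection{}

Let $\PT(X/D)$ be the moduli space of relative stable pairs
$\cO_{X'}\to\cF$ with proper support \cite{PT1,LiWu}. Here $X'$ is obtained
from $X$ by attaching a chain of bubbles $\bP^1\times\C^2$, possibly empty, to
each $D_i$. The sheaf $\cF$ is pure of dimension 1 and is transverse to the
singular locus and to the boundary $D'$ of $X'$. The cokernel of the section
is 0-dimensional and avoids both. Restriction to $D'\cong D$ defines
$$
\ev:\PT(X/D)\to\Hilb(D)=\Hilb(D_1)\times\Hilb(D_2)\,.
$$
We write $d_i$ for the length of $\cF|_{D'_i}$.

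For fixed $d_1,d_2$, and $\chi(\cF)$, the map $\ev$ is proper. Indeed,
replacing the base $\C^2$ by $\bP^1\times\bP^1$ gives a proper moduli space
\cite{LiWu}. Our curves lie in fibers, and the image of the support of $\cF$
in the base is the support of $\cF|_{D'}$. Hence $\PT(X/D)$ is the preimage of
$\Hilb(D)$ in that space.

\subsubsection{}

Following \cite{KOO}, define
\begin{align}
\cT_\vir&=\chi(\cF)+\chi(\cF,\cO_{X'})-\chi(\cF,\cF)\,,\notag\\
\cT^{1/2}&=\chi(\cF(-D'))-\chi_{S'}(p_*\cF,p_*\cF(-D'))\,,\notag\\
\tO_\vir&=(-q)^{\chi(\cF)}\,\kappa^{\rk\cT^{1/2}}\,t_2^{-(d_1^2+d_2^2)/2}\,
(\det\cT^{1/2})^{-1}\otimes\cO_\vir\,,\label{twist}
\end{align}
where $X'=S'\times\C$. The relative 2-leg vertex is the series
$\bZ=\ev_*\tO_\vir$.

Suppose that $X'=X$ and let $V_i=H^0(\cF|_{D_i})$. We recall from \cite{KOO}
why \eqref{twist} is a symmetrization. The Koszul resolution in the
$\sy$-direction gives
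\begin{equation}\label{koszul}
\chi(\cF,\cF)=(1-t_1)\,\chi_S(p_*\cF,p_*\cF)\,.
\end{equation}
The form $d\sx\wedge d\su/\sx$ shows that $\cK_S=t_2^{-1}\cO_S(-D)$ and
$\cK_X=\kappa^{-2}\cO_X(-D)$. By Serre duality,
$\kappa^2(\cT^{1/2})^\vee=-\chi(\cF,\cO_X)-t_1\chi_S(p_*\cF,p_*\cF)$.
Since $\cF-\cF(-D)=\cF|_D$, we get
\begin{equation}\label{serre}
\cT_\vir=\cT^{1/2}-\kappa^2(\cT^{1/2})^\vee
+\sum_{i=1,2}\big(V_i-(1-t_2)V_i^\vee V_i\big)\,.
\end{equation}
Taking determinants shows that at a fixed point the twist in \eqref{twist} is
\begin{equation}\label{root}
(-q)^{\chi(\cF)}\left(\frac{\det V_1\,\det V_2}{\det\cT_\vir}\right)^{1/2}.
\end{equation}

\subsection{Symmetric functions}

\subsubsection{}

To a partition $\lambda$ corresponds the monomial ideal $I_\lambda\subset R$
for which the monomials $\sy^r\su^c$ with $0\le c<\lambda_{r+1}$ are a basis
of $R/I_\lambda$. The characters of this quotient and of the tangent space to
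$\Hilb(\C^2)$ at $I_\lambda$ are
\begin{align*}
V_\lambda&=\sum_{(r,c)\in\lambda}t_1^{-r}t_2^{-c}\,,\\
T_\lambda&=V_\lambda+\kappa^2V_\lambda^\vee-(1-t_1)(1-t_2)V_\lambda^\vee V_\lambda
=\sum_{\square\in\lambda}\big(t_1^{-l}t_2^{a+1}+t_1^{l+1}t_2^{-a}\big)\,,
\end{align*}
where $a$ and $l$ are the arm and the leg of a box.

The equivalence of \cite{BKR,Haiman} sends a sheaf $\cG$ on $\Hilb(\C^2,n)$
to $R\Hom(\cP,\cG)$, where $\cP$ is the Procesi bundle.\footnote{The same
Fourier-Mukai kernel can be used in the other direction, which replaces
$\cP^\vee$ by $\cP$. The term of \eqref{main} with $(d_1,d_2)=(2,0)$ and
$\chi=2$ singles out the choice made here.}
Its Frobenius character is a symmetric function. By Haiman's theorem
\cite{Haiman}, the structure sheaf of the point $I_\lambda$ goes to the
modified Macdonald polynomial
\begin{equation}\label{defH}
H_\lambda=t_1^{n(\lambda)}\,J_\lambda\big|_{p_k\mapsto p_k/(1-t_1^{-k})}\,.
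\end{equation}
Here $J_\lambda$ is the integral form \cite[VI.8]{Mac} with Macdonald's two
parameters set to $(t_2,t_1^{-1})$, and $n(\lambda)=\sum(i-1)\lambda_i$.

The equivariant K-theory of $\Hilb(\C^2,n)$ is torsion-free, and the fixed
points are a basis of its localization. So \eqref{defH} is all we need to know
about this identification. We use the power sums $p_k$ for $D_1$, and
$\bar p_k$ for $D_2$.

\subsubsection{}

The plethystic exponential is
$$
\sSd f=\exp\Big(\sum_{n\ge1}\frac1n\,\Psi_nf\Big)\,,
$$
where $\Psi_n$ sends $p_k,\bar p_k$ to $p_{nk},\bar p_{nk}$ and raises
$\sqrt{t_1}$, $\sqrt{t_2}$, and $q$ to the $n$th power.

Under \eqref{defH}, Macdonald's Cauchy identity \cite[VI.4]{Mac} becomes
$$
\sum_\nu\frac{(-q)^{|\nu|}\,H_\nu\bar H_\nu}
{\prod_{\square\in\nu}(t_2^a-t_1^{l+1})(t_1^l-t_2^{a+1})}
=\sSd\left(-\frac{q\,p_1\bar p_1}{(1-t_1)(1-t_2)}\right).
$$
The denominator on the left equals $\kappa^{|\nu|}\{T_\nu\}/\det V_\nu$.
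Replacing $q$ by $q\kappa$, we obtain
\begin{equation}\label{cauchy}
\sum_\nu(-q)^{|\nu|}\,\frac{\det V_\nu}{\{T_\nu\}}\,H_\nu\bar H_\nu
=\sSd\left(-\frac{q\,p_1\bar p_1}{\{t_1\}\{t_2\}}\right).
\end{equation}

\subsubsection{}

We write $\alpha\prec\beta$ if $\su I_\alpha\subset I_\beta\subset I_\alpha$,
that is, if $\beta$ is obtained from $\alpha$ by adding at most one box to
each row. In this case we set $W=V_\beta-V_\alpha$ and
\begin{equation}\label{defE}
E_{\beta/\alpha}=W\big(1-(1-t_1)(1-t_2)V_\alpha^\vee-(1-t_1)W^\vee\big)\,.
\end{equation}
The Pieri rule may then be stated as follows.

\begin{lem}\label{l_pieri}
The character $E_{\beta/\alpha}$ does not contain the trivial weight. For any
monomial $m$ in $q$ and $\kappa^{\pm1}$,
\begin{equation}\label{pieri}
\sSd\left(-\frac{m\,p_1}{\{t_1\}}\right)H_\alpha
=\sum_{\beta\succ\alpha}(-m)^{|\beta|-|\alpha|}\,
\frac{(\det W)^{1/2}}{\{E_{\beta/\alpha}\}}\,H_\beta\,.
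\end{equation}
\end{lem}

\begin{proof}
Fix $d=|\beta|-|\alpha|$ and work in $N\ge|\alpha|+d$ variables. Put
$\tau=t_1^{-1}$ and $\xi_i=t_1^{i-1}t_2^{\alpha_i}$ for $1\le i\le N$. Let
$I$ be the set of rows in which $\beta$ differs from $\alpha$. Macdonald's
evaluation and Pieri formulas \cite[VI.6, VI.8]{Mac} are
\begin{gather*}
J_\alpha(1,\tau,\dots,\tau^{N-1})=\tau^{n(\alpha)}
\prod_{(r,c)\in\alpha}(1-\tau^{N-r}t_2^c)\,,\\
e_d\,\widehat J_\alpha=\tau^{\binom d2}\sum_{\beta}\,
\prod_{i\in I,\,j\notin I}\frac{1-\tau\xi_i/\xi_j}{1-\xi_i/\xi_j}\,
\widehat J_\beta\,,
\end{gather*}
where $\widehat J_\alpha=J_\alpha/J_\alpha(1,\tau,\dots,\tau^{N-1})$ and the
sum is over $\beta\succ\alpha$ with $|I|=d$. By \eqref{defH}, they give
\begin{equation}\label{pieri2}
e_d\big|_{p_k\mapsto p_k/(1-\tau^k)}\cdot H_\alpha=\tau^{\binom d2}\sum_\beta\,
\prod_{i\in I}\frac1{1-\tau^N\xi_i}
\prod_{i\in I,\,j\notin I}\frac{1-\tau\xi_i/\xi_j}{1-\xi_i/\xi_j}\,H_\beta\,.
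\end{equation}
On the other hand, $W=\sum_{i\in I}\xi_i^{-1}$ and
$(1-t_2)V_\alpha^\vee=\sum_{j=1}^N(t_1^{j-1}-\xi_j)$. Therefore
$$
E_{\beta/\alpha}=\sum_{i\in I}\frac{t_1^N}{\xi_i}
+(1-t_1)\sum_{i\in I,\,j\notin I}\frac{\xi_j}{\xi_i}\,.
$$
A trivial weight here would require $j=i-1$ and $\alpha_j=\alpha_i$, which is
impossible because $\beta$ is a partition. The product in \eqref{pieri2} is
$\prod(1-w^{-1})^{-1}$, taken over the weights $w$ of $E_{\beta/\alpha}$ with
their multiplicities. Since $\det E_{\beta/\alpha}=t_1^{d^2}\det W$, it equals
$t_1^{d^2/2}(\det W)^{1/2}/\{E_{\beta/\alpha}\}$. Now multiply \eqref{pieri2}
by $(-m)^dt_1^{-d/2}$ and sum over $d$.
\end{proof}

\subsection{Main result}

\begin{thm}[\cite{KOO}]\label{t_main}
The series $\bZ=\ev_*\tO_\vir$ equals
\begin{equation}\label{main}
\sSd\left(-\frac1{\{y\}}\frac{q}{1-q/\kappa}\,p_1
-\frac1{\{y\}}\frac{q}{1-q/\kappa}\,\bar p_1
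-\frac{q}{\{y\}\{xz\}}\frac{1-q\kappa}{1-q/\kappa}\,p_1\bar p_1\right).
\end{equation}
\end{thm}

\section{Proof of Theorem \ref{t_main}}

\subsection{Fixed points}

\subsubsection{}

Let $\PT^\circ\subset\PT(X/D)$ be the open set on which $X'=X$. For $i\ge1$,
define the sheaves
$$
L_i=\cO_{C_1}((i-1)\,o)\,,\qquad L_i'=\cO_{C_2}((i-1)\,o)\,.
$$

\begin{prop}\label{p_fixed}
The $\bT$-fixed points of $\PT^\circ$ over $(I_\lambda,I_\mu)\in\Hilb(D)$ are
isolated and reduced. They are indexed by pairs of chains
\begin{equation}\label{chains}
\nu=\lambda^0\prec\lambda^1\prec\lambda^2\prec\cdots\,,\qquad
\nu=\mu^0\prec\mu^1\prec\mu^2\prec\cdots
\end{equation}
such that $\lambda^i=\lambda$ and $\mu^i=\mu$ for $i\gg0$. In the localized
K-theory of $X$, the corresponding sheaf is
\begin{equation}\label{class}
\cF=V_\nu\,\cO_C+\sum_{i\ge1}\big(W_i\,L_i+W_i'\,L_i'\big)\,,
\end{equation}
where $W_i=V_{\lambda^i}-V_{\lambda^{i-1}}$ and
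$W_i'=V_{\mu^i}-V_{\mu^{i-1}}$.
\end{prop}

\begin{proof}
We argue as in \cite{PT2}. The cokernel of the section is supported at $o$.
So on the two outer charts $\cF$ is a quotient by a monomial ideal, and by
transversality to $D$ it equals $(R/I_\lambda)[\sx^{-1}]$ and
$(R/I_\mu)[\sz^{-1}]$. By purity, $\cF|_U$ embeds in
$$
M=(R/I_\lambda)[\sx^{\pm1}]\oplus(R/I_\mu)[\sz^{\pm1}]\,.
$$
Fixed pairs thus correspond to invariant submodules of finite length in
$Q=M/\cO_U\cdot(1,1)$.

Each $\bA$-weight space of $Q$ is a cyclic $R$-module. The generators are
$$
f_i=(\sx^{-i},0)\,,\qquad f_i'=(0,-\sz^{-i})\,,\qquad i\ge0\,,
$$
with $f_0=f_0'$. Their annihilators are $I_\lambda+\su^iI_\mu$ and
$I_\mu+\su^iI_\lambda$, respectively. An invariant $R$-submodule of $Q$ has
the form $\sum I_{\lambda^i}f_i+\sum I_{\mu^i}f_i'$, with $\lambda^0=\mu^0$
and with each ideal containing the corresponding annihilator. For $i\ge1$ we
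have
$$
\sx f_i=f_{i-1}\,,\quad \sz f_{i-1}=\su f_i\,,\qquad
\sz f'_i=f'_{i-1}\,,\quad \sx f'_{i-1}=\su f'_i\,.
$$
So the submodule is preserved by $\sx$ and $\sz$ exactly when \eqref{chains}
holds. It has finite length exactly when the chains stabilize at $\lambda$ and
$\mu$. Conversely, such chains satisfy the condition on annihilators, because
$\su^iI_\mu\subset\su^iI_\nu\subset I_{\lambda^i}$, and likewise for $\mu^i$.

The $\bT$-weight spaces of the coordinate rings of the outer charts, and those
of $Q$, have dimension at most 1. Hence an invariant first-order deformation
of the pair is constant on the outer charts, and then also on $U$. This proves
that the fixed points are reduced.

Finally, $M/\cF|_U$ has character
$\sum_{i\ge0}x^iV_{\lambda^i}+\sum_{i\ge1}z^iV_{\mu^i}$, and
$V_\lambda-V_{\lambda^k}=\sum_{i>k}W_i$. Since $L_i|_U$ has character
$\sum_{k<i}x^k$, the two sides of \eqref{class} have the same character on
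$U$. They also agree on the outer charts, which proves \eqref{class}.
\end{proof}

\subsubsection{}

Write $\cT_\vir=\cT_0+\cT_++\cT_-$ according to the sign of the exponent of
$x$. The last sum in \eqref{serre} does not involve $x$, and so
\begin{equation}\label{dual}
\cT_-=-\kappa^2\,\cT_+^\vee\,.
\end{equation}

\begin{prop}\label{p_tangent}
At the fixed point \eqref{chains}, with $n_i=\rk W_i$ and $n_i'=\rk W_i'$,
\begin{gather*}
\chi(\cF)=|\nu|+\sum_i i\,(n_i+n_i')\,,\qquad
\rk\cT_+=\sum_i(i-1)(n_i-n_i')\,,\\
\cT_0=T_\nu+\sum_i\big(E_{\lambda^i/\lambda^{i-1}}+E_{\mu^i/\mu^{i-1}}\big)\,.
\end{gather*}
\end{prop}

\begin{proof}
We substitute \eqref{class} into the definition of $\cT_\vir$. The terms
linear in $\cF$ are computed from
\begin{align*}
\chi(\cO_C)&=1\,,&\chi(L_i)&=1+x+\dots+x^{i-1}\,,\\
\chi(\cO_C,\cO_X)&=\kappa^2\,,&
\chi(L_i,\cO_X)&=-\kappa^2(x^{-1}+\dots+x^{1-i})\,,
\end{align*}
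and the same formulas for $L_i'$ with $z$ in place of $x$. The second line is
Serre duality. By \eqref{koszul}, the quadratic term has rank zero in every
$x$-degree. This gives $\chi(\cF)$ and $\rk\cT_+$.

For $\cT_0$ we need the constant terms in $x$ of the form $\chi_S$. We claim
that, with the first argument labeling the rows, they are
$$
\begin{array}{c|ccc}
&\cO_C&L_j&L_j'\\\hline
\cO_C&1-t_2&1-t_2&1-t_2\\
L_i&0&\epsilon_{ij}&0\\
L_i'&0&0&\epsilon_{ij}
\end{array}
\qquad\qquad
\epsilon_{ij}=\begin{cases}1-t_2\,,&i<j\,,\\1\,,&i=j\,,\\0\,,&i>j\,.\end{cases}
$$
The first row follows from $\cO_C=(1-t_2^{-1})\,\cO_S$ in K-theory. The normal
bundle of $C_1$ in $S$ is $t_2\,\cO(-o)$, and $C_1$ meets $C_2$ transversally
at $o$. Hence
\begin{align*}
\chi_S(L_i,\cO_C)&=(1-t_2)\,\chi\big(C_1,\cO(-i\,o)\big)\,,\\
\chi_S(L_i,L_j)&=\chi\big(C_1,\cO((j-i)\,o)\big)
-t_2\,\chi\big(C_1,\cO((j-i-1)\,o)\big)\,,\\
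\chi_S(L_i,L_j')&=-x^{1-i}z^j\,.
\end{align*}
The constant term of $\chi(C_1,\cO(k\,o))=(1-x^{k+1})/(1-x)$ is $1$ for
$k\ge0$ and $0$ for $k<0$. This gives the second row, and the third follows by
symmetry.

The terms of $\cT_0$ that involve only $V_\nu$ add up to $T_\nu$. Collecting
the other terms by their undualized factor, we find that $W_j$ is multiplied by
$$
1-(1-t_1)(1-t_2)\Big(V_\nu+\sum_{i<j}W_i\Big)^{\!\vee}-(1-t_1)W_j^\vee\,.
$$
By \eqref{defE} the product is $E_{\lambda^j/\lambda^{j-1}}$. The same holds
for $W_j'$.
\end{proof}

\subsection{The Macdonald limit}

By Lemma~\ref{l_pieri} and Proposition~\ref{p_tangent}, $\cT_\vir$ has no
trivial weight at any of these reduced fixed points. By virtual localization
\cite{Qu} and \eqref{root}, the contribution of $\PT^\circ$ to $\bZ$ is
\begin{equation}\label{bare}
\bZ^\circ(x)=\sum_{\text{chains}}(-q)^{\chi(\cF)}\,
\frac{(\det V_\lambda\det V_\mu)^{1/2}}{\{\cT_\vir\}}\,H_\lambda\bar H_\mu\,.
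\end{equation}
For fixed $|\lambda|$, $|\mu|$, and power of $q$, this is a finite sum. Limits
of such series will be taken coefficientwise.

\begin{prop}\label{p_limit}
We have
$$
\bZ^\circ(\infty)=\sSd\left(-\frac1{\{t_1\}}\frac{q}{1-q/\kappa}\,p_1
-\frac1{\{t_1\}}\frac{q}{1-q\kappa}\,\bar p_1
-\frac{q\,p_1\bar p_1}{\{t_1\}\{t_2\}}\right),
$$
and $\bZ^\circ(0)$ is obtained from it by exchanging $p_k$ and $\bar p_k$.
\end{prop}

\begin{proof}
As $w\to\infty$, the ratio $\{\kappa^2/w\}/\{w\}$ tends to $-\kappa^{-1}$. By
\eqref{dual}, it follows that $1/\{\cT_\vir\}$ tends to
$(-\kappa)^{-\rk\cT_+}/\{\cT_0\}$ as $x\to\infty$.
Proposition~\ref{p_tangent} shows that the weight of a pair of chains in
\eqref{bare} tends to
$$
(-q)^{|\nu|}\frac{\det V_\nu}{\{T_\nu\}}\,
\prod_{i\ge1}(-q^i\kappa^{1-i})^{n_i}
\frac{(\det W_i)^{1/2}}{\{E_{\lambda^i/\lambda^{i-1}}\}}\,
\prod_{i\ge1}(-q^i\kappa^{i-1})^{n'_i}
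\frac{(\det W'_i)^{1/2}}{\{E_{\mu^i/\mu^{i-1}}\}}\,.
$$
Each factor in the two products is a coefficient in \eqref{pieri}. Summation
over the chains $\lambda^i$ with given $\nu$ therefore turns $H_\lambda$ into
$$
H_\nu\prod_{i\ge1}\sSd\left(-\frac{q^i\kappa^{1-i}\,p_1}{\{t_1\}}\right)
=H_\nu\;\sSd\left(-\frac1{\{t_1\}}\frac{q}{1-q/\kappa}\,p_1\right).
$$
The chains $\mu^i$ give the same with $\kappa$ inverted. The remaining sum
over $\nu$ is \eqref{cauchy}. As $x\to0$, the limit of each ratio is $-\kappa$
instead of $-\kappa^{-1}$, which exchanges the two legs.
\end{proof}

\subsection{Bubbles and rigidity}

\subsubsection{}

We now localize $\bZ$ with respect to $\bA$. The formula is the standard one
for relative moduli spaces, see \cite{MNOP2} and \cite[Section 7.1]{OkLect},
and only its shape will matter.

Write $X'=Y_1\cup X\cup Y_2$, where $Y_i$ is the chain of bubbles at $D_i$.
The action of $\bA$ on $Y_i$ is absorbed by the automorphisms of the bubbles,
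so we may take it to be trivial. An $\bA$-fixed pair consists of a fixed point
of $\PT^\circ$ and, for each nonempty $Y_i$, an arbitrary point of the moduli
space $\cR_i$ of stable pairs on chains of bubbles, taken up to automorphisms.
These data must agree along $D_i$. The space $\cR_i$ has two proper evaluation
maps $\ev_{\rm in},\ev_{\rm out}$ to $\Hilb(D_i)$, and both give subschemes of
the same length.

The terms of the localization formula split as follows.
\begin{itemize}
\item The virtual structure sheaf of the fixed locus is the product of those
of the pieces, pulled back along the diagonals of the smooth varieties
$\Hilb(D_i)$, see \cite{LiWu,OkLect}.
\item The virtual normal bundle is that of the middle piece, plus one line
bundle for each nonempty $Y_i$, which smooths the intersection of $Y_i$ with
$X$. These line bundles are $x^{-1}\cL_1$ and $z^{-1}\cL_2$, where $\cL_i$ is
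a line bundle on $\cR_i$ with trivial action of $\bA$.
\item The twist \eqref{twist} is that of the middle piece times an
$\bA$-invariant factor from each $\cR_i$. Indeed, if both chains are nonempty,
the exact sequence
$$
0\to\cO_X(-D)\to\cO_{X'}(-D')\to\cO_{Y_1}(-D_1')\oplus\cO_{Y_2}(-D_2')\to0
$$
shows that $\cT^{1/2}$ and $\chi(\cF(-D'))=\chi(\cF)-d_1-d_2$ are additive.
The case of one chain is the same.
\end{itemize}
Consequently,
\begin{equation}\label{loc}
\bZ=(\Theta_1\otimes\Theta_2)\,\bZ^\circ(x)\,,\qquad
\Theta_1=1+\ev_{{\rm out},*}
\left(\frac{\cG_1\otimes\ev_{\rm in}^*(\,\cdot\,)}{1-x\,\cL_1^{-1}}\right),
\end{equation}
where $\cG_1$ is a Laurent series in $q$ whose coefficients are classes on
$\cR_1$ that do not depend on $x$. The operator $\Theta_2$ has the same form,
with $z$ in place of $x$. Both operators preserve the degree of symmetric
functions. Both fix $1$, since a stable bubble cannot be empty.

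\subsubsection{}

\begin{prop}\label{p_rigid}
There are $\K((q))$-linear operators $\bG_1,\bG_2$ on symmetric functions,
which preserve the degree and fix $1$, such that
\begin{equation}\label{two}
\bZ=(1\otimes\bG_2)\,\bZ^\circ(\infty)=(\bG_1\otimes1)\,\bZ^\circ(0)\,.
\end{equation}
\end{prop}

\begin{proof}
Compute the pushforward in \eqref{loc} by localization on the components of
$\cR_1^\bT$, which are proper. On each of them, some power of $\cL_1$ is a
weight independent of $x$ times a unipotent element of K-theory. So the matrix
coefficients of $\Theta_1-1$ are rational functions of $x$ that are regular at
$0$ and vanish at $\infty$. The same holds for $\Theta_2-1$ as a function of
$z=t_2/x$. Thus $\Theta_1\otimes\Theta_2$ tends to $1\otimes\bG_2$ as
$x\to\infty$, and to $\bG_1\otimes1$ as $x\to0$, where
$$
\bG_1=\Theta_1|_{x=0}\,,\qquad\bG_2=\Theta_2|_{z=0}\,.
$$
By Proposition~\ref{p_limit}, $\bZ$ has finite limits at $x=0$ and $x=\infty$.
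But $\ev$ is proper and $\bA$ acts trivially on its target, so the
coefficients of $\bZ$ are Laurent polynomials in $x$. They are therefore
constant, and equal to both limits.
\end{proof}

\subsection{Conclusion of the proof}

Denote the series \eqref{main} by $\Phi=\sSd(Ap_1+A\bar p_1+Bp_1\bar p_1)$.
Note that $A_k=\Psi_kA$ and $B_k=\Psi_kB$ are nonzero for all $k$. Let
$\Gamma$ be the $\K((q))$-algebra automorphism
\begin{equation}\label{Gamma}
\Gamma:\ p_k\mapsto\frac{1-q^k\kappa^k}{1-q^k\kappa^{-k}}\,p_k\,.
\end{equation}
By Proposition~\ref{p_limit},
$\Phi=(1\otimes\Gamma)\,\bZ^\circ(\infty)=(\Gamma\otimes1)\,\bZ^\circ(0)$.
Setting $g_i=\bG_i\Gamma^{-1}$, we may rewrite \eqref{two} as
$$
\bZ=(1\otimes g_2)\,\Phi=(g_1\otimes1)\,\Phi\,.
$$
Theorem~\ref{t_main} is now a consequence of the following lemma.

\begin{lem}\label{l_unique}
Let $g_1,g_2$ be linear operators that preserve the degree and fix $1$. If
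$(1\otimes g_2)\Phi=(g_1\otimes1)\Phi$, then $g_1=g_2=1$.
\end{lem}

\begin{proof}
Let $n\ge1$ and assume that $g_1=g_2=1$ in degrees less than $n$. Up to a
nonzero rational number, the coefficient of $p_\rho=\prod p_{\rho_i}$ in
$\Phi$ is
$$
\Phi_\rho=\sSd(A\bar p_1)\,\prod_i\big(A_{\rho_i}+B_{\rho_i}\bar p_{\rho_i}\big)\,.
$$
For $|\rho|<n$, the operator $g_1\otimes1$ does not change this coefficient,
and so $g_2\Phi_\rho=\Phi_\rho$. Since $B_k\ne0$, the products over $i$ with
$|\rho|<n$ form a basis of the symmetric functions of degree less than $n$.
Thus $g_2$ fixes $f\cdot\sSd(A\bar p_1)$ whenever $\deg f<n$.

Let $\eta_k$ be the component of degree $k$ of $\sSd(A\bar p_1)$. Taking
components of degree $n$, we see that $g_2$ fixes $f\eta_k$ for all
$1\le k\le n$ and all $f$ homogeneous of degree $n-k$. Now $\eta_k$ equals
$A_k\bar p_k/k$ plus a polynomial in $\bar p_1,\dots,\bar p_{k-1}$. So the
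$\eta_k$ generate the algebra of symmetric functions, and the products
$f\eta_k$ span its component of degree $n$. Hence $g_2=1$ in degree $n$. By
the symmetry of $\Phi$, the same is true of $g_1$.
\end{proof}

\section{The gluing operator}\label{s_glue}

\subsection{}

The operator $\bG_i=1+\ev_{{\rm out},*}(\cG_i\otimes\ev_{\rm in}^*(\,\cdot\,))$
counts stable pairs on chains of bubbles, with no insertions. It is the gluing
operator of \cite{OkLect}, in the normalization given by \eqref{twist}.
Lemma~\ref{l_unique} computes it.

\begin{cor}
We have $\bG_1=\bG_2=\Gamma$. Equivalently, the kernel of the gluing operator
with respect to the Hall inner product is
$$
\sSd\left(\frac{1-q\kappa}{1-q/\kappa}\,p_1\bar p_1\right).
$$
\end{cor}

This is the formula that \cite{KOO} takes from \cite{OS} as an input.

\subsection{Example}

The coefficient of $q^2p_1\bar p_1$ gives a check of the signs. One point of
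$\PT^\circ$ contributes to it, namely the one with $\nu=\varnothing$ and
$W_1=W_1'=1$, where $\cT_\vir=2y+(1-y)(x+z)$. The other contributions come
from the curve $C$ extended through a single bubble that contains one point of
the cokernel. In degree 1 such a bubble gives
$\Theta_1=1-q\{\kappa^2\}/(1-x)+O(q^2)$, and similarly for $\Theta_2$. The
total is
$$
\frac{\{xy\}\{yz\}}{\{y\}^2\{x\}\{z\}}
+\frac{\{\kappa^2\}}{\{y\}\{xz\}}\left(\frac1{1-x}+\frac1{1-z}\right)
=\frac1{\{y\}^2}+\frac{\{\kappa^2\}}{\{y\}\{xz\}}\,,
$$
as \eqref{main} requires.

\end{document}
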